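\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\title[Fillability of universally tight hyperbolic manifolds]{The notions of fillability remain distinct for universally tight hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\newcommand\hf{\widehat{HF}}
\newcommand\cpbar{\overline{\mathbb{CP}}{}^2}
\newcommand\cP{\mathcal{P}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We show that Stein, Liouville, strong and weak fillability are pairwise distinct for universally tight contact structures on closed hyperbolic 3-manifolds. More generally, every closed contact 3-manifold is strongly symplectically cobordant, in both directions, to infinitely many universally tight hyperbolic ones, and these are weakly, strongly or Liouville fillable exactly when the original manifold is. The cobordisms back to the original manifold come from capping off open books. They are not exact in general, but we show that they turn Liouville fillings into blow-ups of Liouville fillings.
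\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

One of the organizing problems of 3-dimensional contact geometry is to understand the gaps in the hierarchy
\[
\text{Stein fillable}\Rightarrow\text{Liouville fillable}\Rightarrow\text{strongly fillable}\Rightarrow\text{weakly fillable}\Rightarrow\text{tight}.
\]
None of these implications can be reversed \cite{Bow, Gh05, El96, EH1}; see \cite{MRW} for a recent summary. The counterexamples are special, however, and one might hope for a simpler picture when both the manifold and the contact structure are as rigid as possible.

\begin{question}
\label{ques:main}
Do these notions remain distinct for universally tight contact structures on closed hyperbolic 3-manifolds?
\end{question}

For the last implication, Baldwin and Etnyre showed that they do \cite[Corollary 1.14]{BE}. As far as we know, the question has been open for the other three, where the standard obstructions depend on features that a hyperbolic manifold does not have. The examples which are weakly but not strongly fillable contain incompressible tori \cite{El96, DG, Gay06, NW}. Ghiggini's examples, which are strongly but not Liouville fillable, are Seifert fibered \cite{Gh05}. Bowden's examples, which are Liouville but not Stein fillable, are connected sums \cite{Bow}.

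Min \cite{Min} found many more examples of the second kind using the decomposition theorem of Christian and Menke \cite{CM}. That theorem also controls the fillings of Legendrian surgeries on knots, including hyperbolic ones, which have been stabilized with both signs. Such surgeries, though, are typically virtually overtwisted \cite[Section 5]{Gompf}.

We answer Question \ref{ques:main} for every step of the hierarchy. Below, $c(\xi)\in\hf(-Y;\Z/2)$ is the untwisted Heegaard Floer contact invariant of $(Y,\xi)$.

\begin{theorem}
\label{thm:main}
For each of the following properties, infinitely many closed hyperbolic 3-manifolds carry a universally tight contact structure with that property:
\begin{enumerate}
\item[(a)] Liouville fillable but not Stein fillable;
\item[(b)] strongly fillable but not Liouville fillable;
\item[(c)] weakly fillable but not strongly fillable, with vanishing contact invariant;
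\item[(d)] not weakly fillable, with non-vanishing contact invariant.
\end{enumerate}
In {\rm (a)}, {\rm (b)} and {\rm (d)}, the manifolds can be taken to be rational homology spheres. In {\rm (c)}, the first Betti number can be any positive integer.
\end{theorem}

The range of Betti numbers in (c) is optimal, since weak and strong fillability agree on rational homology spheres \cite{OO}. Part (d) complements the examples in \cite{BE}, whose contact invariants vanish.

\subsection{Capping Off and The General Construction}

Theorem \ref{thm:main} follows from a result which applies to all contact 3-manifolds.

\begin{theorem}
\label{thm:general}
Let $(Y,\xi)$ be a closed, connected contact 3-manifold. There are infinitely many closed hyperbolic 3-manifolds $M$ with $b_1(M)=b_1(Y)$, each carrying a universally tight contact structure $\eta$, such that:
\begin{enumerate}
\item there is a Stein cobordism from $(Y,\xi)$ to $(M,\eta)$, and a strong symplectic cobordism from $(M,\eta)$ to $(Y,\xi)$;
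\item $(M,\eta)$ is weakly, strongly or Liouville fillable if and only if $(Y,\xi)$ has the same property;
\item $c(\eta)\neq 0$ if and only if $c(\xi)\neq 0$;
\item if $(M,\eta)$ is Stein fillable, then $(Y,\xi)$ has a Liouville filling $X$ with $b_3(X)=0$.
\end{enumerate}
\end{theorem}

We take the basic mechanism from Baldwin and Etnyre \cite{BE}. By work of Colin and Honda \cite{CH}, a pseudo-Anosov open book with large fractional Dehn twist coefficients supports a universally tight contact structure. Capping off a boundary component of the page can destroy this twisting, and yet, being an admissible transverse surgery, it is realized by a symplectic cobordism. Baldwin and Etnyre apply this to an explicit family of genus one open books which cap off to overtwisted ones.

To reach an arbitrary $(Y,\xi)$, we remove two disks from the page of one of its open books. We then compose the monodromy with positive Dehn twists about curves which enclose these two disks and nothing else. Such twists disappear when the disks are put back. Nevertheless, they suffice to make the monodromy pseudo-Anosov with arbitrarily large twisting at \emph{every} boundary component, including the original one. In spirit, this is a contact version of the constructions of Myers \cite{Myers} and Boileau and Wang \cite{BW}, which relate an arbitrary 3-manifold to a hyperbolic one by a homology cobordism or a degree one map.

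\subsection{Liouville Fillings and Blow-Downs}

The statements about Liouville and Stein fillings need a further idea, because the cobordism from $(M,\eta)$ to $(Y,\xi)$ need not be exact. Indeed, it cannot be when $\xi$ is overtwisted, since the contact homology of $\eta$ is non-zero \cite[Section 4]{BE}. We prove that it preserves Liouville fillability anyway.

\begin{theorem}
\label{thm:exact}
The manifolds $(M,\eta)$ in Theorem \ref{thm:general} can be chosen with the following property. For every Liouville filling $X$ of $(M,\eta)$, attaching two 2-handles to $X$ yields a manifold diffeomorphic to $X^\flat\#r\cpbar$, where $r\geq 0$ and $X^\flat$ is a Liouville filling of $(Y,\xi)$.
\end{theorem}

The reason is that capping off just one of the two holes, either one, produces the connected sum of $(Y,\xi)$ with a lens space. Fillings of such a sum split. Using the two splittings in turn, we find that the cohomology class of the symplectic form is carried by $(-1)$-spheres, which can then be blown down.

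\begin{remark}
If $(Y,\xi)$ is Stein fillable, then so is $(M,\eta)$, by part (1) of Theorem \ref{thm:general}. We do not prove the converse. Part (4) is a weaker substitute, which is enough for Bowden's obstruction.
\end{remark}

\subsection*{Organization}
Section \ref{sec:prelim} collects the results on fillings and open books that we use. Section \ref{sec:blowdown} gives a criterion for a filling to be a blow-up of a Liouville filling. In Section \ref{sec:examples}, we construct our examples and show that they are hyperbolic and universally tight. In Section \ref{sec:capping}, we cap them off and prove Theorems \ref{thm:main}, \ref{thm:general} and \ref{thm:exact}.

\section{Preliminaries}
\label{sec:prelim}

Contact structures are positive and co-oriented. Unless we say otherwise, contact 3-manifolds are closed and connected, and their fillings are connected.

\subsection{Fillings and Cobordisms}

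Let $(Y,\xi)$ be a boundary component of a compact symplectic 4-manifold $(X,\omega)$, with the boundary orientation. It is \emph{weakly convex} if $\omega|_\xi>0$. It is \emph{strongly convex} if $\omega$ has a primitive near $Y$ which restricts to a contact form for $\xi$. When $Y$ is the whole boundary, we speak of \emph{weak} and \emph{strong fillings}. A strong filling is a \emph{Liouville filling} if the primitive extends over $X$.

A \emph{strong cobordism} from $(Y_-,\xi_-)$ to $(Y_+,\xi_+)$ has oriented boundary $-Y_-\sqcup Y_+$, and has such primitives near both ends. The end $Y_-$ is called \emph{strongly concave}. A \emph{Stein cobordism} is a strong cobordism built from Weinstein 1- and 2-handles \cite{CE}. Strong, Liouville and Stein fillability all pass from the concave to the convex end of a Stein cobordism. So does non-vanishing of the contact invariant \cite{OS05, LS}.

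The next two lemmas are standard; compare \cite[Proposition 4.1]{El04} and \cite[Section 2]{MNW}.

\begin{lemma}
\label{lem:collar}
Suppose $(Y,\xi)$ is a weakly convex boundary component of $(X,\omega)$. If $\omega|_Y$ is exact, then $\omega$ extends over a collar attached along $Y$ so that the new boundary component is strongly convex. If $(X,\omega)$ is a weak filling and $\omega$ is exact, then the result can be taken to be a Liouville filling.
\end{lemma}

\begin{proof}
Let $\alpha$ be a contact form for $\xi$. The form $\omega|_Y+d(t\alpha)$ is symplectic on $[0,\infty)\times Y$, and it extends $\omega$ by the neighborhood theorem for hypersurfaces. Suppose $\omega|_Y=d\beta$. Let $\rho(t)$ decrease from $1$ to $0$, with $\rho=1$ for $t\leq 1$ and $\rho=0$ for large $t$. Then
\[
\big(d(\rho\beta+t\alpha)\big)^2=2\,dt\wedge(\rho'\beta+\alpha)\wedge(\rho\, d\beta+t\,d\alpha),
\]
which is positive if $|\rho'|$ is small enough. Truncating at a large value of $t$ proves the first claim. For the second, let $\beta$ be the restriction of a primitive of $\omega$. After adding an exact form, this primitive is extended by $\rho\beta+t\alpha$.
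\end{proof}

From now on, we omit attached collars from the notation.

\begin{lemma}
\label{lem:glue}
Let $W$ be a cobordism built from 1- and 2-handles, with a symplectic form which is strongly concave along $(Y_-,\xi_-)$ and weakly convex along $(Y_+,\xi_+)$. If $(Y_-,\xi_-)$ is a weakly convex boundary component of $(X,\Omega)$, then $\Omega$ extends to a symplectic form on $X\cup W$ for which $(Y_+,\xi_+)$ is weakly convex.
\end{lemma}

\begin{proof}
Write the form $\omega$ on $W$ as $d(e^s\alpha)$ on a collar $[0,\epsilon)\times Y_-$. Since $H^3(W,Y_-;\R)=0$, there is a closed 2-form $\sigma$ on $W$ which equals the pullback of $\Omega|_{Y_-}$ on this collar. For large $C$, the form $C\omega+\sigma$ is symplectic and positive on $\xi_+$. On the collar, it equals $\Omega|_{Y_-}+d(t\alpha)$ with $t=Ce^s$. We can therefore join it to $X$ by inserting $[0,C]\times Y_-$ with the form $\Omega|_{Y_-}+d(t\alpha)$.
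\end{proof}

We need three results on the topology of fillings. The first is due to Eliashberg \cite{El90}; see also \cite[Chapter 16]{CE}, \cite[Theorem 1.1]{GNW} and \cite{Bow}.

\begin{theorem}[Eliashberg]
\label{thm:split}
Every weak filling $(X,\omega)$ of a contact connected sum $(Y_1,\xi_1)\#(Y_2,\xi_2)$ is obtained from a weak filling $(X_0,\omega_0)$ of $(Y_1,\xi_1)\sqcup(Y_2,\xi_2)$ by attaching a 1-handle whose belt sphere is the summing sphere. Here $X_0$ may or may not be connected. If $\omega$ is exact, then so is $\omega_0$.
\end{theorem}

\begin{theorem}[Etnyre \cite{Et04}; see also {\cite[Theorem 1.4]{OS04}}]
\label{thm:planar}
If a connected symplectic 4-manifold has weakly convex boundary, and one boundary component is supported by a planar open book, then there are no other boundary components.
\end{theorem}

\begin{theorem}[Gromov, Eliashberg and McDuff; see \cite{McD90, WenBook}]
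\label{thm:ball}
Every weak filling of $(S^3,\xi_{std})$ is diffeomorphic to $B^4\#r\cpbar$ for some $r\geq 0$.
\end{theorem}

\subsection{Open Books and Capping Off}
\label{ssec:openbooks}

We write $D_\gamma$ for the positive Dehn twist about a curve $\gamma$. If $\delta$ is a boundary component, $D_\delta$ is the twist about a parallel curve. We use the following facts about an open book $(S,\phi)$; see \cite{Et06}.

Attaching a 1-handle to $S$, and extending $\phi$ by the identity, corresponds to attaching a Weinstein 1-handle. If $\gamma$ is non-zero in $H_1(S)$, then $(S,D_\gamma\phi)$ is obtained from $(S,\phi)$ by Legendrian surgery. Finally, a boundary connected sum of open books supports the contact connected sum.

Now suppose $S$ has at least two boundary components. \emph{Capping off} one of them means gluing in a disk and extending $\phi$ by the identity. Baldwin and Etnyre identify this operation with admissible transverse $0$-surgery on the corresponding binding component \cite[Theorem 1.6]{BE}. Combined with work of Gay and Baldwin, this gives the following; see \cite[Section 5.1]{BE}, and also \cite{Wen}.

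\begin{theorem}[Gay \cite{Gay02}, Baldwin \cite{Bal}, Baldwin and Etnyre \cite{BE}]
\label{thm:cap}
Suppose an open book for $(\widehat M,\widehat\eta)$ is obtained from an open book for $(M,\eta)$ by capping off one boundary component. Consider the cobordism from $M$ to $\widehat M$ given by a page-framed 2-handle along the corresponding binding component.
\begin{enumerate}
\item It carries a symplectic form which is strongly concave along $(M,\eta)$ and weakly convex along $(\widehat M,\widehat\eta)$.
\item There is a homomorphism $\hf(-\widehat M)\to\hf(-M)$ which sends $c(\widehat\eta)$ to $c(\eta)$.
\end{enumerate}
\end{theorem}

\subsection{Fractional Dehn Twist Coefficients}

Let $\Mod(S)$ be the mapping class group of $S$ relative to its boundary. An element is called pseudo-Anosov if it is freely isotopic to a pseudo-Anosov map. Each boundary component $\delta$ determines a \emph{fractional Dehn twist coefficient} (FDTC), which we write as $\tau_\delta:\Mod(S)\to\mathbb{Q}$ \cite{HKM}. By \cite[Section 4]{IK}, it satisfies
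\begin{equation}
\label{eqn:fdtc}
\tau_\delta(g^n)=n\,\tau_\delta(g),\qquad |\tau_\delta(gh)-\tau_\delta(g)-\tau_\delta(h)|\leq 1.
\end{equation}
Composing with $D_\delta$ increases $\tau_\delta$ by one and leaves the other FDTCs unchanged. Products of positive Dehn twists are right-veering, and a right-veering pseudo-Anosov map has positive FDTC at every boundary component \cite{HKM}.

\begin{theorem}
\label{thm:large}
Suppose $\phi\in\Mod(S)$ is pseudo-Anosov.
\begin{enumerate}
\item {\rm (Colin and Honda \cite{CH}; see \cite[Theorem 4.4]{BE} for disconnected binding.)} If all FDTCs of $\phi$ are at least $2$, then $(S,\phi)$ supports a universally tight contact structure.
\item {\rm (Ito and Kawamuro \cite[Theorem 8.3]{IK}.)} If all FDTCs of $\phi$ are greater than $4$, then the 3-manifold with open book $(S,\phi)$ is hyperbolic.
\end{enumerate}
\end{theorem}

\section{Blowing down to a Liouville filling}
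\label{sec:blowdown}

By a \emph{smooth $(-1)$-sphere}, we mean a smoothly embedded 2-sphere of self-intersection $-1$ in the interior of a 4-manifold. The goal of this section is the following criterion. Its proof adapts the familiar comparison of smooth and symplectic minimality to fillings; compare \cite{LM}.

\begin{proposition}
\label{prop:blowdown}
Let $(X,\omega)$ be a weak filling of $(Y,\xi)$. Suppose $[\omega]\in H^2(X;\R)$ is a linear combination of the Poincar\'e duals of finitely many smooth $(-1)$-spheres, which need not be disjoint. Then $X$ is diffeomorphic to $X^\flat\#r\cpbar$, where $r\geq 0$ and $X^\flat$ is a Liouville filling of $(Y,\xi)$.
\end{proposition}

We rely on the corresponding fact for closed manifolds.

\begin{theorem}[Taubes \cite{Tau}, Li \cite{Li}, McDuff \cite{McD90, McD92}]
\label{thm:taubes}
Let $Z$ be a closed, connected symplectic 4-manifold with $b_2^+(Z)>1$. For a dense set of compatible almost complex structures $J$, every smooth $(-1)$-sphere is homologous, up to sign, to an embedded $J$-holomorphic sphere. Any two of these holomorphic spheres are equal or disjoint.
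\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:blowdown}]
Let $e_1,\dots,e_N\in H_2(X)$ be the classes of the given spheres. Their duals restrict to zero on $Y$, so $\omega|_Y$ is exact. By Lemma \ref{lem:collar}, we may assume that the filling is strong. Let $\alpha$ be the induced contact form on $Y$.

By \cite{EH2}, $(Y,\xi)$ has a concave filling $(C,\omega_C)$ with $b_2^+(C)>1$. After rescaling and adding a piece of the symplectization, we may assume that it induces the same contact form $\alpha$. For $\lambda\geq 2$, define
\[
X_\lambda=(X,\omega)\cup\big([1,\lambda]\times Y,\,d(t\alpha)\big),\qquad Z_\lambda=X_\lambda\cup(C,\lambda\omega_C).
\]
Then $Z_\lambda$ is a closed symplectic manifold with $b_2^+>1$, and the symplectic areas of the classes $e_j$ do not depend on $\lambda$. We will choose $\lambda$ so large that holomorphic spheres in these classes cannot reach $C$.

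Let $C^+$ be the union of $C$ with $([1/2,1]\times Y,d(t\alpha))$, and fix a compatible almost complex structure $J_0$ on it. The manifold $Z_\lambda$ contains a copy of $C^+$ whose symplectic form is multiplied by $\lambda$. By the monotonicity lemma, there is a constant $\hbar>0$, independent of $\lambda$, with the following property. If $J$ is compatible with the form on $Z_\lambda$ and is sufficiently close to $J_0$ on $C^+$, then every non-constant, closed, connected $J$-holomorphic curve which meets $C$ has area at least $\lambda\hbar$.

Choose $\lambda$ with $\lambda\hbar>|\omega(e_j)|$ for all $j$, and choose such a $J$ in the dense set of Theorem \ref{thm:taubes}. We obtain disjoint symplectic $(-1)$-spheres $E_1,\dots,E_r$ such that each $e_j$ is homologous in $Z_\lambda$ to some $\pm E_i$, and each $E_i$ arises in this way. These spheres have area less than $\lambda\hbar$, so they lie in the interior of $X_\lambda$.

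The dual of $e_j$ in $H^2(X_\lambda;\R)$ is the restriction of its dual in $H^2(Z_\lambda;\R)$, and likewise for $E_i$. The class of the symplectic form on $X_\lambda$ is therefore a combination of the duals of the $E_i$. In particular, the form is exact on the complement of these spheres.

Blowing down the $E_i$ replaces their neighborhoods with balls. Deleting balls from a 4-manifold does not change $H^2$, so the result is a strong filling of $(Y,\xi)$ whose symplectic form is exact. By Lemma \ref{lem:collar}, it becomes a Liouville filling $X^\flat$ after adding a collar.
\end{proof}

\section{Our examples}
\label{sec:examples}

Fix a contact manifold $(Y,\xi)$. By Giroux's theorem and positive stabilization, it is supported by an open book $(S,\phi)$, where $S$ has positive genus and a single boundary component $\delta_0$. Choose disjoint disks $\Delta_1,\Delta_2$ in the interior of a collar of $\delta_0$ on which $\phi$ is the identity. Let $\Sigma$ be the complement of their interiors, and let $\delta_i=\partial\Delta_i$. We continue to write $\phi$ for the restriction of the monodromy to $\Sigma$.

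Call a simple closed curve in $\Sigma$ a \emph{lasso} if it cobounds a pair of pants with $\delta_1$ and $\delta_2$. Let $\cP\subset\Mod(\Sigma)$ be the semigroup generated by the positive Dehn twists about lassos. Mapping classes take lassos to lassos, so $\cP$ is invariant under conjugation.

We use the action of $\Mod(\Sigma)$ on the curve graph of $\Sigma$. Masur and Minsky \cite{MM} proved that this graph is Gromov hyperbolic, and that the elements acting loxodromically are exactly the pseudo-Anosov ones. Such an element $\psi$ fixes precisely two points of the Gromov boundary, an attracting point $\psi^+$ and a repelling point $\psi^-$. Since there are pseudo-Anosov elements with no common fixed point, no orbit of $\Mod(\Sigma)$ on the boundary is finite.

\begin{lemma}
\label{lem:psi}
The semigroup $\cP$ contains a pseudo-Anosov element $\psi$. All three FDTCs of $\psi$ are positive.
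\end{lemma}

\begin{proof}
Let $a$ be a lasso. It is essential and not boundary parallel, since $S$ has positive genus. Let $b$ be the image of $a$ under a high power of some pseudo-Anosov map. Then $b$ is a lasso at distance at least $3$ from $a$ in the curve graph, so $a$ and $b$ fill $\Sigma$.

Set $\psi=D_a^3D_b^3$. In Thurston's representation of the group generated by $D_a$ and $D_b$, its trace is $2-9\,i(a,b)^2<-2$, where $i(a,b)$ is the geometric intersection number. Hence $\psi$ is pseudo-Anosov \cite{Thu}. It is right-veering, so its FDTCs are positive.
\end{proof}

\begin{proposition}
\label{prop:twist}
For every $R>0$, there is a $P\in\cP$ such that $P\phi$ is pseudo-Anosov and all three of its FDTCs exceed $R$.
\end{proposition}

\begin{proof}
Let $\psi$ be as in Lemma \ref{lem:psi}. The orbit of $\psi^-$ is infinite, so some conjugate $\psi'\in\cP$ of $\psi$ does not fix $\psi^-$. The points $\phi(\psi^+)$ and $\psi'\phi(\psi^+)$ therefore cannot both equal $\psi^-$. Choose $g\in\{\phi,\psi'\phi\}$ with $g(\psi^+)\neq\psi^-$, and set $g_n=\psi^ng$. For $n\geq1$, this has the form $P\phi$ with $P\in\cP$.

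Fix a vertex $x$ of the curve graph. As $n\to\infty$,
\[
g_n(x)\to\psi^+\qquad\text{and}\qquad g_n^{-1}(x)\to g^{-1}(\psi^-).
\]
The two limits are distinct. Thus the Gromov product of $g_n(x)$ and $g_n^{-1}(x)$ at $x$ stays bounded, while $d(x,g_n(x))\to\infty$. An isometry of a hyperbolic space is loxodromic once its displacement at $x$ exceeds twice this Gromov product by a constant depending only on the space \cite[Chapter 9]{CDP}. So $g_n$ is pseudo-Anosov for large $n$.

Finally, \eqref{eqn:fdtc} gives
\[
\tau_{\delta_i}(g_n)\geq n\,\tau_{\delta_i}(\psi)+\tau_{\delta_i}(g)-1
\]
for $i=0,1,2$. The right hand side tends to infinity by Lemma \ref{lem:psi}.
\end{proof}

Fix $P$ as in Proposition \ref{prop:twist}, with $R\geq 4$, and write it as a product of $m\geq1$ positive twists about lassos. For $k\geq 0$, define
\[
h_k=D_{\delta_1}^kD_{\delta_2}^k\,P\phi,
\]
and let $(M_k,\eta_k)$ be the contact manifold supported by $(\Sigma,h_k)$. These are our examples.

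\begin{proposition}
\label{prop:examples}
Each $M_k$ is hyperbolic, each $\eta_k$ is universally tight, and there is a Stein cobordism from $(Y,\xi)$ to $(M_k,\eta_k)$.
\end{proposition}

\begin{proof}
The map $h_k$ is freely isotopic to $P\phi$, and its FDTCs exceed $4$. The first two claims thus follow from Theorem \ref{thm:large}.

The open book $(\Sigma,\phi)$ is obtained from $(S,\phi)$ by attaching two 1-handles to the page. The curves $\delta_1$ and $\delta_2$ are non-zero in $H_1(\Sigma)$. So is every lasso, since its class is $\pm([\delta_1]+[\delta_2])$. Each of the $m+2k$ twists in $h_k\phi^{-1}$ is therefore realized by a Legendrian surgery.
\end{proof}

\section{Capping off our examples}
\label{sec:capping}

For $i=1,2$, let $B_i\subset M_k$ be the binding component corresponding to $\delta_i$. Let $H_i$ be a 2-handle attached along $B_i$ with the page framing, and let $W$ be the cobordism given by $H_1$ and $H_2$ together. We write $F_i$ for the cocore of $H_i$, and $K_i=\partial F_i$ for the dual knot.

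\subsection{The Capped Off Manifolds}

Let $L_p$ denote the contact lens space supported by the open book whose page is an annulus and whose monodromy is the $p$th power of the positive twist. Its first homology has order $p$. Capping off one boundary component of this open book gives $(S^3,\xi_{std})$. For the rest of the paper, $p=m+k$.

\begin{lemma}
\label{lem:capped}
Capping off $\delta_2$ in $(\Sigma,h_k)$ gives $(Y,\xi)\#L_p$. The knot $B_1$ misses the summing sphere, and is a binding component of the annular open book of $L_p$, with its page framing. The same holds with the indices exchanged. Capping off both $\delta_1$ and $\delta_2$ gives $(Y,\xi)$, and each $K_i$ lies in a ball in $Y$.
\end{lemma}

\begin{proof}
In $\Sigma\cup\Delta_2$, the curve $\delta_2$ bounds a disk, and every lasso is parallel to $\delta_1$. The capped off monodromy is therefore isotopic to $D_{\delta_1}^{p}\phi$ relative to the boundary. Since $\Delta_1$ lies in a collar on which $\phi$ is the identity, an arc in this collar cuts the page into a copy of $S$ and an annulus containing $\delta_1$. This expresses the open book as the boundary connected sum of $(S,\phi)$ with the open book of $L_p$.

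Capping off $\delta_1$ as well replaces the summand $L_p$ by $(S^3,\xi_{std})$, and $K_1$ lies in this summand. The other statements follow by symmetry.
\end{proof}

The two balls in Lemma \ref{lem:capped} are different. The link $K_1\cup K_2$ does not lie in a ball unless $Y$ is $S^3$, since $M_k$ is irreducible.

\begin{lemma}
\label{lem:homology}
For large $k$, we have $b_1(M_k)=b_1(Y)$. The order of the torsion subgroup of $H_1(M_k)$ tends to infinity with $k$.
\end{lemma}

\begin{proof}
The manifold $M_k$ is obtained from $Y$ by integer surgery on $K_1\cup K_2$, and both components are null-homologous. Hence $H_1(M_k)\cong H_1(Y)\oplus\coker A_k$, where $A_k$ is the linking matrix.

By Lemma \ref{lem:capped}, the surgery on either component alone gives $Y\#L_p$. So the diagonal entries of $A_k$ are $\pm p$. The link itself does not depend on $k$, because $D_{\delta_i}$ is isotopic to the identity through diffeomorphisms of $S$ which fix the centers of $\Delta_1$ and $\Delta_2$. The off-diagonal entries are thus constant, and $|\det A_k|\to\infty$.
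\end{proof}

\begin{lemma}
\label{lem:extend}
Suppose $(M_k,\eta_k)$ is a weakly convex boundary component of $(X,\Omega)$.
\begin{enumerate}
\item For $i=1,2$, the form $\Omega$ extends to a symplectic form on $X\cup H_i$ for which $(Y,\xi)\#L_p$ is weakly convex.
\item The form $\Omega$ extends to a symplectic form $\omega$ on $X\cup W$ for which $(Y,\xi)$ is weakly convex.
\item If $\Omega|_{M_k}$ is exact, then $(Y,\xi)$ can be made strongly convex.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two parts follow from Lemma \ref{lem:capped}, by applying Theorem \ref{thm:cap} and Lemma \ref{lem:glue} once or twice.

If $\Omega|_{M_k}$ is exact, then the class of $\omega|_W$ comes from $H^2(W,M_k;\R)\cong H_2(W,Y;\R)$, which is spanned by the cocores. Its restriction to $Y$ is then a combination of the duals of $K_1$ and $K_2$. These vanish by Lemma \ref{lem:capped}, so Lemma \ref{lem:collar} applies.
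\end{proof}

\subsection{Cocores and Exceptional Spheres}

The next proposition is the main step in the proof of Theorem \ref{thm:exact}. Its conclusion concerns only the smooth manifold $X\cup W$. We are therefore free to attach the two handles in different orders, and to use different symplectic forms, for the two values of $i$.

\begin{proposition}
\label{prop:cocores}
Let $X$ be a weak filling of $(M_k,\eta_k)$. For $i=1,2$, the class $[F_i]\in H_2(X\cup W,Y)$ is a linear combination of classes of smooth $(-1)$-spheres in $X\cup W$.
\end{proposition}

\begin{proof}
By symmetry, we may take $i=1$. Attach $H_2$ first. By Lemma \ref{lem:extend}, $X\cup H_2$ is a weak filling of $(Y,\xi)\#L_p$. By Theorem \ref{thm:split}, it is obtained by attaching a 1-handle to a weak filling of $(Y,\xi)\sqcup L_p$. Since $L_p$ is planar, Theorem \ref{thm:planar} shows that this last filling is disconnected. Thus
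\[
X\cup H_2=X_Y\,\natural\,X_L,
\]
where $X_Y$ and $X_L$ are weak fillings of $(Y,\xi)$ and $L_p$.

By Lemma \ref{lem:capped}, the knot $B_1$ lies in $\partial X_L$, away from the foot of the 1-handle. Hence
\[
X\cup W=X_Y\,\natural\,Q,\qquad\text{where } Q=X_L\cup H_1.
\]
Attaching $H_1$ to $X_L$ caps off the annular open book of $L_p$. By Theorem \ref{thm:cap} and Lemma \ref{lem:glue}, $Q$ is a weak filling of $(S^3,\xi_{std})$. By Theorem \ref{thm:ball}, $H_2(Q)$ is generated by smooth $(-1)$-spheres.

The disk $F_1$ lies in $Q$, and its boundary lies in the 3-ball $\partial Q\cap Y$. So $[F_1]$ is in the image of $H_2(Q,\partial Q\cap Y)\cong H_2(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
We prove the statement for every $(M_k,\eta_k)$. Let $X$ be a Liouville filling. By Lemma \ref{lem:extend}, its symplectic form extends to a form $\omega$ which makes $X\cup W$ a weak filling of $(Y,\xi)$.

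Since $\omega$ is exact on $X$, its class comes from $H^2(X\cup W,X;\R)$. It is therefore a linear combination of the duals of $F_1$ and $F_2$. By Proposition \ref{prop:cocores}, it is a linear combination of the duals of smooth $(-1)$-spheres. Proposition \ref{prop:blowdown} now gives $X\cup W\cong X^\flat\#r\cpbar$, with $X^\flat$ a Liouville filling of $(Y,\xi)$.
\end{proof}

\subsection{Proofs of The Main Theorems}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $(M,\eta)=(M_k,\eta_k)$ for large $k$. By Proposition \ref{prop:examples} and Lemma \ref{lem:homology}, these are hyperbolic and universally tight, have the same first Betti number as $Y$, and fall into infinitely many diffeomorphism types.

The Stein cobordism in (1) is provided by Proposition \ref{prop:examples}. For the strong cobordism, apply Lemma \ref{lem:extend} to a compact piece of the symplectization of $(M,\eta)$.

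The Stein cobordism carries strong and Liouville fillability from $(Y,\xi)$ to $(M,\eta)$. By Lemma \ref{lem:glue}, it carries weak fillability as well. In the other direction, use Lemma \ref{lem:extend} for weak and strong fillings, and Theorem \ref{thm:exact} for Liouville fillings. This proves (2).

If $c(\xi)\neq 0$, then $c(\eta)\neq 0$ because of the Stein cobordism. If $c(\xi)=0$, then two applications of Theorem \ref{thm:cap} give $c(\eta)=0$. This proves (3).

Finally, let $X$ be a Stein filling of $(M,\eta)$. It has the homotopy type of a 2-complex, so $b_3(X)=0$. Attaching 2-handles and blowing down do not change $b_3$. Hence the Liouville filling $X^\flat$ in Theorem \ref{thm:exact} has $b_3(X^\flat)=0$, which proves (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In each case, we apply Theorem \ref{thm:general} to a known example $(Y,\xi)$.

For (b), take one of Ghiggini's contact structures on the Brieskorn spheres $-\Sigma(2,3,6n+5)$. It is strongly fillable, and his argument excludes Liouville fillings as well as Stein fillings \cite{Gh05}; see also \cite{Min}.

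For (a), take one of Bowden's examples \cite{Bow}. This is a Liouville fillable connected sum $(Y,\xi)=(Y_1,\xi_1)\#(Y_2,\xi_2)$ of two Brieskorn spheres, in which $(Y_1,\xi_1)$ is one of the examples just mentioned. The resulting manifolds $(M,\eta)$ are Liouville fillable. Suppose one of them is Stein fillable. Then $(Y,\xi)$ has a Liouville filling $X$ with $b_3(X)=0$, and we follow Bowden's argument.

By Theorem \ref{thm:split}, $X$ is obtained by attaching a 1-handle to a weak filling $X_0$ of $(Y_1,\xi_1)\sqcup(Y_2,\xi_2)$ whose symplectic form is exact. If $X_0$ is connected, then $[Y_1]$ is non-zero in $H_3(X_0;\R)\cong H_3(X;\R)$, which is impossible. Otherwise, Lemma \ref{lem:collar} turns a component of $X_0$ into a Liouville filling of $(Y_1,\xi_1)$, which is also impossible.

For (c), start with a torus bundle over the circle whose monodromy is hyperbolic, so that $b_1=1$. It carries weakly fillable contact structures with positive Giroux torsion \cite{DG}. Taking connected sums with copies of the standard $S^1\times S^2$ gives a weakly fillable $(Y,\xi)$ with positive Giroux torsion and any prescribed $b_1\geq 1$. It is not strongly fillable \cite{Gay06}, and $c(\xi)=0$ \cite{GHV}.

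For (d), let $Y$ be $+2$-surgery on the right-handed trefoil. Lisca and Stipsicz showed that it carries a contact structure with non-zero contact invariant, and that it carries no weakly fillable contact structure \cite{LS}.

In (a), (b) and (d), the manifold $Y$ is a rational homology sphere, and hence so is $M$.
\end{proof}

\end{document}
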